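\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\def\zz{\mathbb Z}
\def\rr{\mathbb R}
\def\qqq{\mathbb Q}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\om{\omega}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\cP{\mathcal P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Six vertices suffice for a concrete non-tiler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garber and Pak showed that there are concrete lattice polytopes in~$\rr^3$,
with arbitrarily many vertices, which do not multitile the space.
We give a short elementary proof, based on an explicit example with six
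vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

An edge of a lattice polytope has two lengths: one is measured with a ruler,
the other by counting steps between integer points. Tilings by congruent copies
are sensitive to the first, and sums over the lattice to the second.
A single edge on which the two disagree in the right way can be enough to
separate these subjects.

We use such an edge to reprove a theorem of Garber and Pak~\cite{GP},
which refuted a conjecture of Brandolini, Colzani, Robins and
Travaglini~\cite{BCRT}. The example in~\cite{GP} is a Minkowski sum
$5T_1+12T_2+19T_3$ of three tetrahedra, and its analysis rests on McMullen's
theory of valuations and on Macdonald's solid angle polynomial. Ours is a
triangular prism with one tetrahedron cut off and another glued on.
It can be checked by hand, and neither theory is needed.

\smallskip

All polytopes below are convex and full-dimensional, and a \emph{lattice
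polytope} is one with integer vertices. The \emph{solid angle} of
$P\subset\rr^d$ at a point~$x$ and the \emph{discrete volume} of~$P$ are
$$
\om_P(x) := \lim_{\ve\to0}\frac{\vol\bigl(P\cap B_\ve(x)\bigr)}{\vol B_\ve(x)}
\qquad\text{and}\qquad
\chi(P) := \sum_{x\in\zz^d}\om_P(x),
$$
where $B_\ve(x)$ is the $\ve$-ball about~$x$. A lattice polytope with
$\chi(P)=\vol(P)$ is called \emph{concrete}. A \emph{multitiling} by~$P$ is a
family of congruent copies of~$P$ which covers almost every point of $\rr^d$
exactly $k$ times, for a fixed integer $k\ge1$. Arbitrary isometries and
repeated copies are allowed.

\begin{conj}[{\cite[Conj.~5]{BCRT}}]\label{conj:BCRT}
If a lattice polytope is concrete, then it admits a multitiling which uses only
translations and a finite set of reflections.
\end{conj}

This fails even when the isometries are unrestricted.

\begin{thm}[Garber--Pak~\cite{GP}]\label{t:main}
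For every~$N$, some concrete lattice polytope in $\rr^3$ has more than $N$
vertices and does not multitile~$\rr^3$.
\end{thm}

\medskip

\section{Background and the idea of the proof}\label{s:back}

From now on $d=3$, and $O$ is the origin. We keep the two quantities used
in~\cite{GP}. The first is the \emph{volume defect}
$\de(P):=\chi(P)-\vol(P)$. The second is a real-valued form of the \emph{Dehn
invariant}, see~\cite{Bol}. To define it, let
$$
\vp := \arccos\sqrt{2/3}\,, \qquad\text{so that}\qquad
\cos2\vp = 1/3, \qquad \cos 3\vp = -2/\sqrt{54}\,.
$$
The ratio $\vp/\pi$ is irrational, since otherwise
$e^{2i\vp}+e^{-2i\vp}=2/3$ would be an algebraic integer. Fix a $\qqq$-linear map
$f:\rr\to\rr$ with $f(\pi)=0$ and $f(\vp)=1$, and put
$$
D(P) := \sum_e \ell_e\, f(\al_e),
$$
where $e$ runs over the edges of~$P$, with lengths $\ell_e$ and dihedral
angles~$\al_e$.

Like $\chi$, this number can be read off from the solid angles. The function
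$g_P(x):=f\bigl(2\pi\,\om_P(x)\bigr)$ equals $f(\al_e)$ inside an edge~$e$.
It vanishes away from the edges, where $\om_P\in\{0,\frac12,1\}$. Hence
\begin{equation}\label{eq:int}
D(P) = \int g_P\,d\ell,
\end{equation}
the integral with respect to length of a step function supported on finitely many
segments. If $P$ is dissected into polytopes~$P_j$, then
$\om_P=\sum\om_{P_j}$ at every point, and so $g_P=\sum g_{P_j}$. Therefore
\emph{both $\de$ and $D$ are additive under dissections}.

The following obstruction is due to Debrunner~\cite{Deb} for tilings (see also
Lagarias and Moews~\cite{LM}), and appears for multitilings
in~\cite[Thm~2.1]{GP}. We prove it by the usual comparison of a large ball with
its boundary.

\begin{thm}\label{t:dehn}
If a polytope $P$ multitiles $\rr^3$, then $D(P)=0$.
\end{thm}

\begin{proof}
Let $\cP$ be a $k$-fold multitiling. A bounded region $W$ contains at most
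$k\vol(W)/\vol(P)$ tiles, so $\cP$ is locally finite. Averaging the covering
multiplicity over a small ball about any point~$x$ gives
\begin{equation}\label{eq:sum}
\sum_{P'\in\cP}\om_{P'}(x)=k, \qquad\text{and hence}\qquad
\sum_{P'\in\cP}g_{P'}(x)=f(2\pi k)=0.
\end{equation}
Integrate the second identity over $B_R=B_R(O)$ with respect to length.
By~\eqref{eq:int}, each of the $n$ tiles contained in $B_R$ contributes $D(P)$.
Each of the $n'$ other tiles meeting $B_R$ contributes at most
$M:=\sum_e\ell_e|f(\al_e)|$ in absolute value. Thus $n\,|D(P)|\le n'M$.

Let $r$ be the diameter of~$P$. The tiles of the first kind cover $B_{R-r}$, and
those of the second kind lie in $B_{R+r}\setminus B_{R-r}$. Comparing volumes,
$$
\frac{n'}{n}\ \le\ k\,\frac{(R+r)^3-(R-r)^3}{(R-r)^3}\ \longrightarrow\ 0
\qquad\text{as } R\to\infty.
$$
It follows that $D(P)=0$.
\end{proof}

As in~\cite{GP}, we now need a lattice polytope with $\de=0$ and $D\ne0$.
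We will obtain it as a difference. We exhibit two nested tetrahedra
$T\subset S$ with the same $\de$ and different~$D$, stretch $T$ along a
segment until it contains~$S$, and then cut $S$ off.

\medskip

\section{Adding a segment}\label{s:segment}

Write $P+[O,v]:=\{x+tv : x\in P,\ 0\le t\le1\}$. This is the convex hull of $P$ and
$P+v$, so it is a lattice polytope whenever $P$ is one and $v\in\zz^3$.

\begin{lemma}\label{l:segment}
For every lattice polytope $P\subset\rr^3$ and every nonzero $v\in\zz^3$,
$$
\de\bigl(P+[O,v]\bigr)=\de(P) \qquad\text{and}\qquad D\bigl(P+[O,v]\bigr)=D(P).
$$
\end{lemma}

\begin{proof}
Passing from $P$ to $P+[O,v]$ extends each chord parallel to $v$ by the vector~$v$.
Thus $P+[O,v]$ is dissected into $P$ and the prisms $F+[O,v]$, where $F$ runs over the
facets whose outer normal has positive inner product with~$v$. Cut these facets into
triangles by diagonals. By additivity, it suffices to show that $\de$ and $D$ vanish on a
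lattice triangular prism.

Such a prism is half of a lattice parallelepiped~$\Pi$. The central symmetry of $\Pi$
exchanges the two halves and preserves~$\zz^3$, so the halves have equal $\de$ and
equal~$D$. It remains to see that $\de(\Pi)=D(\Pi)=0$. Four parallel edges of $\Pi$
have the same length and their dihedral angles add up to~$2\pi$, whence $D(\Pi)=0$.
The translates of $\Pi$ by the lattice $\Lambda$ generated by its edge vectors tile the
space. By~\eqref{eq:sum}, the sum of $\om_\Pi$ over each coset of $\Lambda$ is~$1$,
whence $\chi(\Pi)=[\zz^3:\Lambda]=\vol(\Pi)$.
\end{proof}

\medskip

\section{Construction of the example}\label{s:example}

Take the points
$$
U=(6,0,0),\qquad V=(3,3,0),\qquad X=(8,0,4),\qquad Y=(5,1,1),
$$
and the tetrahedra $S:=\conv\{O,U,V,X\}$ and $T:=\conv\{O,U,V,Y\}$. Their common
base $OUV$ has area~$9$, so $\vol(S)=12$ and $\vol(T)=3$. They are given by the
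inequalities
\begin{equation}\label{eq:ineq}
\begin{array}{lllll}
S: & x_3\ge0, & \quad x_2\ge0, & \quad x_1-x_2-2x_3\ge0, & \quad -2x_1-2x_2+x_3\ge-12,\\[3pt]
T: & x_3\ge0, & \quad x_2-x_3\ge0, & \quad x_1-x_2-4x_3\ge0, & \quad -x_1-x_2\ge-6.
\end{array}
\end{equation}

\begin{prop}\label{p:ST}
We have $\de(S)=\de(T)$ and $D(S)\ne D(T)$.
\end{prop}

\begin{proof}
For an edge $e$ of a lattice polytope~$P$, let $m_e:=|e\cap\zz^3|-1$ be its lattice
length and $\be_e:=\pi-\al_e$ its exterior angle. The solid angle is $\frac12$ inside a
facet, and $\frac12-\frac{1}{2\pi}\be_e$ inside~$e$. At a vertex $x$ it is
$\frac12-\frac1{4\pi}\sum_{e\ni x}\be_e$, because the area of a convex polygon on the
unit sphere is $2\pi$ minus the sum of its exterior angles. Each edge has two endpoints
and $m_e-1$ other lattice points. So if $P$ has $I$ interior and $J$ boundary lattice
points, then
\begin{equation}\label{eq:chi}
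\chi(P) = I+\frac J2-\frac1{2\pi}\sum_e m_e\,\be_e\,.
\end{equation}

The angle $\be_e$ is the angle between the inner normals of the two facets at~$e$.
For $S$ and $T$ these normals are the coefficient vectors in~\eqref{eq:ineq}, and their
inner products give Table~\ref{tab:edges}. There $\psi:=\arccos(-1/\sqrt6)$, so that
$\cos2\psi=-2/3$.

\begin{table}[hbt]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
\multicolumn{4}{|c||}{$S$} & \multicolumn{4}{c|}{$T$}\\ \hline
$e$ & vector & $\cos\be_e$ & $\be_e$ & $e$ & vector & $\cos\be_e$ & $\be_e$\\ \hline
$OU$ & $6\,(1,0,0)$  & $0$            & $\pi/2$      & $OU$ & $6\,(1,0,0)$  & $-1/\sqrt2$    & $3\pi/4$\\
$OV$ & $3\,(1,1,0)$  & $-2/\sqrt6$    & $\pi-\vp$    & $OV$ & $3\,(1,1,0)$  & $-4/\sqrt{18}$ & $\pi/2+2\vp$\\
$UV$ & $3\,(-1,1,0)$ & $1/3$          & $2\vp$       & $UV$ & $3\,(-1,1,0)$ & $0$            & $\pi/2$\\
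$OX$ & $4\,(2,0,1)$  & $-1/\sqrt6$    & $\psi$       & $OY$ & $(5,1,1)$     & $1/2$          & $\pi/3$\\
$UX$ & $2\,(1,0,2)$  & $-2/3$         & $2\pi-2\psi$ & $UY$ & $(-1,1,1)$    & $-1/2$         & $2\pi/3$\\
$VX$ & $(5,-3,4)$    & $-2/\sqrt{54}$ & $3\vp$       & $VY$ & $(2,-2,1)$    & $0$            & $\pi/2$\\ \hline
\end{tabular}
\medskip
\caption{Edges and exterior angles of the two tetrahedra. Each edge vector is written
as $m_e$ times a primitive vector.}\label{tab:edges}
\end{table}

By the table, $\sum m_e\be_e$ equals $10\pi+6\vp$ for~$S$, and $9\pi+6\vp$ for~$T$.
The lattice points of $S$ lie in the rows $x_2+2x_3\le x_1\le 6-x_2+x_3/2$, where
$x_2,x_3\ge0$. Grouped by height $x_3=0,\dots,4$, these rows contain
$$
(7+5+3+1)+(5+3+1)+(4+2)+2+1=34
$$
points, of which only $(4,1,1)$ and $(5,1,1)$ are interior. The lattice points of $T$ are
its apex and the $16$ points of the base. Now~\eqref{eq:chi} gives
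$$
\de(S)=2+\frac{32}2-\Bigl(5+\frac{3\vp}\pi\Bigr)-12=1-\frac{3\vp}\pi\,,\qquad
\de(T)=\frac{17}2-\Bigl(\frac92+\frac{3\vp}\pi\Bigr)-3=1-\frac{3\vp}\pi\,.
$$
Since $f(\al_e)=-f(\be_e)$, the same table gives $D(T)=-6\sqrt2$, while
\[
D(S)=3\sqrt2-6\sqrt2-4\sqrt5\,f(\psi)+4\sqrt5\,f(\psi)-15\sqrt2=-18\sqrt2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $Q:=T+[O,X]$. This polytope contains $O,U,V,X$, and so it contains~$S$. The first
three inequalities for $S$ in~\eqref{eq:ineq} define a convex cone which contains
$U,V,X,Y$, and hence all of~$Q$. Therefore the plane $UVX$ of the fourth inequality cuts
$Q$ into two convex pieces, one of which is exactly~$S$. Call the other piece~$P_0$.
Each vertex of $P_0$ is either a vertex of the section $UVX$, or a vertex of $Q$ outside
of~$S$. Thus $P_0$ is the convex hull of $U$, $V$, $X$, $U+X$, $V+X$ and $Y+X$:
$$
P_0=\conv\bigl\{(6,0,0),\ (3,3,0),\ (8,0,4),\ (14,0,4),\ (11,3,4),\ (13,1,5)\bigr\}.
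$$
By additivity, Lemma~\ref{l:segment} and Proposition~\ref{p:ST},
\begin{align*}
\de(P_0)&=\de(Q)-\de(S)=\de(T)-\de(S)=0,\\
D(P_0)&=D(Q)-D(S)=D(T)-D(S)=12\sqrt2.
\end{align*}

For $n\ge1$, put $P_n:=P_{n-1}+[O,(1,n,0)]$. By Lemma~\ref{l:segment}, all the lattice
polytopes $P_0,P_1,\dots$ have $\de=0$ and $D=12\sqrt2$. So they are concrete, and by
Theorem~\ref{t:dehn} none of them multitiles. Finally, $P_0$ has a unique highest
point, so the top face of $P_n$ is a translate of the sum of $n$ pairwise nonparallel
horizontal segments. This face has $2n$ vertices, and it remains to take $n>N/2$.
\end{proof}

\medskip

\section{Final remarks and open problems}

\subsection{}
The edge promised in the introduction is $VX=(5,-3,4)$. On the other edges of
Table~\ref{tab:edges} whose angles involve~$\vp$, one lattice step has length~$\sqrt2$.
On $VX$ it has length $5\sqrt2$. This accounts for the whole difference
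$D(T)-D(S)=(5\sqrt2-\sqrt2)\,f(3\vp)$.

\subsection{}
One can also confirm directly that $P_0$ is concrete. It has volume $27$, with $13$
interior and $41$ boundary lattice points, and $\sum m_e\be_e=13\pi$ over its eleven
edges. Formula~\eqref{eq:chi} gives $\chi(P_0)=13+\frac{41}2-\frac{13}2=27$.

\subsection{}
Two ideas above come from Garber and Pak~\cite{GP}: to play the volume defect against the
Dehn invariant, using tetrahedra whose angles involve $\arccos\frac13$, and to raise the
number of vertices by adding a zonotope. Lemma~\ref{l:segment} is the case of their
Minkowski additivity in which one summand is a segment. They derive the general case from
the results of McMullen~\cite{McM} and Macdonald~\cite{Mac}, whereas this case needs only
cutting into prisms. The doubling trick in its proof is familiar from proofs of Pick's
theorem, and so is the angle count behind~\eqref{eq:chi}; both are recalled
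in~\cite{BCRT}. For translations, the first identity in~\eqref{eq:sum} is
in~\cite[Thm~6.1]{GRS}.

The new ingredients are the pair $T\subset S$ and the construction which turns their
difference into a convex polytope. We found the pair with the help of Machado and
Robins's formula for the volume defect as a sum over edges~\cite{MR}, but that formula
plays no part in the proof.

\subsection{}
We do not know whether six vertices is the minimum. In particular, does every concrete
lattice tetrahedron multitile~$\rr^3$? Garber and Pak also conjecture that a concrete
polytope may fail to multitile even when it is scissors congruent to a
cube~\cite[\S5.4]{GP}. Our examples have $D\ne0$ and say nothing about this conjecture.

\begin{thebibliography}{BCRT}

\bibitem[Bol]{Bol}
V.~G.~Boltianskii, \emph{Hilbert's third problem}, Wiley, New York, 1978.

\bibitem[BCRT]{BCRT}
L.~Brandolini, L.~Colzani, S.~Robins and G.~Travaglini,
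Pick's theorem and convergence of multiple Fourier series,
\emph{Amer. Math. Monthly}~\textbf{128} (2021), 41--49; \texttt{arXiv:1909.03435}.

\bibitem[Deb]{Deb}
H.~E.~Debrunner, \"Uber Zerlegungsgleichheit von Pflasterpolyedern mit W\"urfeln,
\emph{Arch. Math. (Basel)}~\textbf{35} (1980), 583--587.

\bibitem[GP]{GP}
A.~Garber and I.~Pak, Concrete polytopes may not tile the space,
\emph{Mathematika}~\textbf{66} (2020), 920--926; \texttt{arXiv:2003.04667}.

\bibitem[GRS]{GRS}
N.~Gravin, S.~Robins and D.~Shiryaev, Translational tilings by a polytope, with
multiplicity, \emph{Combinatorica}~\textbf{32} (2012), 629--649; \texttt{arXiv:1103.3163}.

\bibitem[LM]{LM}
J.~C.~Lagarias and D.~Moews, Polytopes that fill $\rr^n$ and scissors congruence,
\emph{Discrete Comput. Geom.}~\textbf{13} (1995), 573--583.

\bibitem[Mac]{Mac}
I.~G.~Macdonald, Polynomials associated with finite cell-complexes,
\emph{J. London Math. Soc.}~(2)~\textbf{4} (1971), 181--192.

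\bibitem[MR]{MR}
F.~C.~Machado and S.~Robins, Coefficients of the solid angle and Ehrhart
quasi-polynomials, \texttt{arXiv:1912.08017}.

\bibitem[McM]{McM}
P.~McMullen, Valuations and Euler-type relations on certain classes of convex polytopes,
\emph{Proc. London Math. Soc.}~(3)~\textbf{35} (1977), 113--135.

\end{thebibliography}

\end{document}
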